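\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\dyn}[1]{\langle #1\rangle}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\Fm}{\mathcal{L}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\At}{\mathsf{AtProp}}

\title{Epistemic Updates in Coordinates:\\
A Short Proof of Soundness and Completeness for IEAK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurz and Palmigiano proved that the intuitionistic logic of epistemic actions and knowledge (IEAK), over either IK or MIPC, is sound and complete for algebraic and for relational models. We give a simpler proof. When the updated algebra is written in coordinates, its table of operations is the list of dynamic axioms. Hence these axioms say that one map, $\phi\mapsto(\dyn{\alpha_j}\phi)_j$, is a homomorphism. Soundness and completeness follow from the two directions of this equivalence, and no formula has to be rewritten into the static language. The only fact needed about the static logics is their classical prime filter representation, which is proved in the appendix.
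\end{abstract}

\section{Introduction}

Dynamic epistemic logic interprets an action as a transformation of models. In the logic EAK of Baltag, Moss and Solecki \cite{BMS}, this transformation is the \emph{product update}. Building on the treatment of public announcements in \cite{MPS}, Kurz and Palmigiano \cite{KP} transferred the product update from frames to algebras. This led them to an intuitionistic version IEAK of the logic, which they proved sound and complete for both kinds of models. The present paper gives a new proof of that result (Theorem~\ref{th:main}).

The proof in \cite{KP} has four parts. The updated algebra is built as a quotient of a product, and the static laws are shown to survive each of the two steps. The construction is matched with the relational update through perfect algebras, adjoint modalities and prime structures. The dynamic axioms are verified in six lemmas. Finally, every formula is rewritten into a static one, and the completeness of the static logic is invoked.

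Let us describe what replaces these parts. An action $\alpha$ has finitely many states $j$, and $\alpha_j$ is the same action with $j$ as its actual state. An element of the updated algebra $\bbA^a$ can be written as a tuple of elements of $\bbA$, one for each $j$. Let $h$ assign elements of $\bbA$ to formulas, respecting the static connectives. Then $h$ yields a second assignment
\[
h^\alpha:\Fm\longrightarrow\bbA^a,\qquad h^\alpha(\phi)=\bigl(h(\dyn{\alpha_j}\phi)\bigr)_j ,
\]
and \emph{the dynamic axioms say that $h^\alpha$ respects the static connectives too}. If $h$ is the extension map of a model, then $h^\alpha$ is the extension map of the updated model, so the axioms hold. Conversely, if $h$ validates the logic, then so does $h^\alpha$, and one structural induction shows that $h$ is an extension map. Applied to the Lindenbaum--Tarski algebra, this gives completeness. Thus one comparison of two tables does the work of both the soundness lemmas and the rewriting. The first two parts of the original proof shrink to a single lemma about frames. In particular, no static law is ever checked in an updated algebra: that algebra embeds into the complex algebra of an updated frame, and inherits the laws from there.

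The usual method of verifying the axioms and then rewriting remains in use; see \cite{BDGL} for a recent intuitionistic instance. The closest precedent for our completeness argument is due to Wang and Cao \cite{WC}, and was extended to classical action models by Wang and Aucher \cite{WA}. They first read the dynamic operators as ordinary modalities on a canonical model, and then show that this reading agrees with the intended one. The idea of such a detour is theirs. Here it needs no auxiliary relational semantics, it works with the axioms of \cite{KP}, and it shares its key lemma with soundness. For relational treatments of intuitionistic public announcements see also \cite{BG}, and for a categorical derivation of the classical axioms see \cite{Kis}. The reading of reduction axioms as recursive clauses for relativization is familiar from van Benthem \cite{vB}. The tuples we use are the canonical representatives of equivalence classes already singled out in \cite{MPS,KP}.

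We make two conventions of \cite{KP} explicit. First, equivalent formulas may be replaced under a dynamic modality. This rule is not listed there, but it is used when an innermost modality is rewritten, and the theorem is false without it. Second, over MIPC the relation of an action is an equivalence relation, as \cite{KP} assumes in proving that updates preserve the class of algebras. Section~\ref{app:conv} shows that both conventions are needed, and also covers arbitrary actions over MIPC-models.

Section~2 fixes the language and the static logics. Section~3 treats updates of algebras and frames. Section~4 defines IEAK and proves the theorem, and Section~5 concludes. The appendix contains the standard static background and the discussion of the conventions.

\section{Preliminaries}

Throughout, $L$ is one of the two logics IK and MIPC.

\subsection{Formulas and action structures}

The set $\Fm$ of formulas is generated from a countable set $\At$ of letters $p$ by
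\[
\phi::=p\mid\bot\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\to\phi\mid\Diamond\phi\mid\Box\phi\mid\dyn{\alpha}\phi\mid[\alpha]\phi ,
\]
with the usual abbreviations $\top$, $\neg$ and $\leftrightarrow$. Here $\alpha=(K,k,\alpha,\Pre_\alpha)$ is an \emph{action structure}: $K\subseteq\mathbb{N}$ is finite, $k\in K$, $\alpha$ also names a binary relation on $K$, and $\Pre_\alpha$ assigns a previously constructed formula to each $j\in K$. If $L$ is MIPC, the relation $\alpha$ is an equivalence relation. We put $\alpha_j=(K,j,\alpha,\Pre_\alpha)$ and $\Pre(\alpha)=\Pre_\alpha(k)$. In inductions on formulas, $\phi$ and all the $\Pre_\alpha(j)$ precede $\dyn{\alpha}\phi$ and $[\alpha]\phi$. The connectives $\bot,\wedge,\vee,\to,\Diamond,\Box$ are called \emph{static}.

\subsection{The logics IK and MIPC}

IK extends intuitionistic propositional logic by necessitation for $\Box$ and the axioms
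\begin{gather*}
\Box(p\to q)\to(\Box p\to\Box q),\qquad \Box(p\to q)\to(\Diamond p\to\Diamond q),\qquad \neg\Diamond\bot,\\
\Diamond(p\vee q)\to\Diamond p\vee\Diamond q,\qquad (\Diamond p\to\Box q)\to\Box(p\to q).
\end{gather*}
MIPC adds $\Box p\to p$, $p\to\Diamond p$, $\Diamond p\to\Box\Diamond p$ and $\Diamond\Box p\to\Box p$.

An \emph{$L$-algebra} is a Heyting algebra with unary operations $\Diamond,\Box$ in which $\Box\top$ and the axioms of $L$ always evaluate to $\top$. For IK these are the Fischer Servi algebras: $\Diamond$ preserves finite joins, $\Box$ preserves finite meets, and
\[
\text{(FS1)}\quad\Box x\wedge\Diamond y\le\Diamond(x\wedge y),\qquad\qquad
\text{(FS2)}\quad\Diamond x\to\Box y\le\Box(x\to y).
\]
For MIPC they are the monadic Heyting algebras.

An \emph{IK-frame} $\f=(W,\le,R)$ is a poset with a binary relation such that
\[
\text{(F1)}\ \ {R}\circ{\ge}\subseteq{\ge}\circ{R},\qquad
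\text{(F2)}\ \ {\le}\circ{R}\subseteq{R}\circ{\le},\qquad
\text{(F3)}\ \ R=({\ge}\circ{R})\cap({R}\circ{\le}),
\]
where compositions are read from left to right. It is an \emph{MIPC-frame} if $R$ is an equivalence relation. We allow $W=\varnothing$, since an update may delete every state; this does not affect validity. The \emph{complex algebra} $\f^+$ is the Heyting algebra of down-sets of $W$, with
\[
\Diamond X=\{w\mid wRv\text{ for some }v\in X\},\qquad
\Box X=\{w\mid w\,({\ge}\circ{R})\,v\text{ implies }v\in X\}.
\]
The following is the algebraic form of the classical canonical model theorem for $L$ (see \cite{FS,Sim,Bez}). It takes the place of the static completeness theorem quoted in \cite{KP}. The standard proof is given in Section~\ref{app:rep}.

\begin{proposition}\label{prop:rep}
The complex algebra of an $L$-frame is an $L$-algebra, and every $L$-algebra embeds into the complex algebra of an $L$-frame.
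\end{proposition}

\section{Epistemic updates on algebras}

\subsection{The updated algebra in coordinates}

An \emph{action structure over} an $L$-algebra $\bbA$ is a tuple $a=(K,k,\alpha,e)$ as above, except that the preconditions $e=(e_j)_{j\in K}$ are elements of $\bbA$.

\begin{definition}
The \emph{update} $\bbA^a$ is the Heyting algebra $\{x\in\bbA^K\mid x\le e\}$, ordered coordinatewise and expanded by two modal operations. Its operations are:
\begin{equation}\label{eq:table}
\begin{aligned}
\bot_j&=\bot, &\qquad \top_j&=e_j,\\
(x\wedge y)_j&=x_j\wedge y_j, & (x\vee y)_j&=x_j\vee y_j,\\
(x\to y)_j&=e_j\wedge(x_j\to y_j),\\
(\Diamond x)_j&=e_j\wedge\bigvee_{j\alpha i}\Diamond x_i, &
(\Box x)_j&=e_j\wedge\bigwedge_{j\alpha i}\Box(e_i\to x_i).
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}\label{rem:same}
This is the algebra of \cite[Section 3]{KP}. There, $\bbA^K$ carries the operations $(\Diamond f)_j=\bigvee_{j\alpha i}\Diamond f_i$ and $(\Box f)_j=\bigwedge_{j\alpha i}\Box f_i$. The update is the quotient of $\bbA^K$ by the relation $f\wedge e=g\wedge e$, with $\Diamond[f]=[\Diamond(f\wedge e)]$ and $\Box[f]=[\Box(e\to f)]$. The map $i':[f]\mapsto f\wedge e$ is an order isomorphism onto $\{x\mid x\le e\}$, and it turns these two definitions into the last line of \eqref{eq:table}.
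\end{remark}

\subsection{Updates of complex algebras}

Let $\f$ be an $L$-frame and $a$ an action structure over $\f^+$. The product update $\f^a$ has domain $W^a=\{(w,j)\mid j\in K,\ w\in e_j\}$, with
\[
(w,j)\le(v,i)\ \text{ iff }\ w\le v\text{ and }j=i,\qquad
(w,j)\,R\,(v,i)\ \text{ iff }\ wRv\text{ and }j\alpha i .
\]
For $X\subseteq W^a$, let $X_j=\{w\mid(w,j)\in X\}$.

\begin{lemma}\label{lem:frames}
$\f^a$ is an $L$-frame, and $X\mapsto(X_j)_{j\in K}$ is an isomorphism $(\f^a)^+\cong(\f^+)^a$.
\end{lemma}

\begin{proof}
Let $S$ be ${\ge}\circ{R}$ or ${R}\circ{\le}$. The middle point of an $S$-path lies below one of its endpoints, and the sets $e_j$ are down-sets. So, for points of $W^a$,
\begin{equation}\label{eq:lift}
(w,j)\,S\,(v,i)\quad\text{iff}\quad wSv\text{ and }j\alpha i .
\end{equation}
Hence $\f^a$ inherits (F1)--(F3) from $\f$. If $R$ and $\alpha$ are equivalence relations, so is the relation of $\f^a$.

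The map $X\mapsto(X_j)_j$ is an order isomorphism from the down-sets of $W^a$ onto the tuples of down-sets below $e$, so it preserves the Heyting operations. It preserves $\Diamond$ by the definition of $R$ on $W^a$. For $\Box$, let $w\in e_j$ and $D=\{v\mid w\,({\ge}\circ{R})\,v\}$, which is a down-set by (F1). By \eqref{eq:lift}, $(w,j)\in\Box X$ iff $D\cap e_i\subseteq X_i$ whenever $j\alpha i$. This inclusion is equivalent to $D\subseteq e_i\to X_i$, that is, to $w\in\Box(e_i\to X_i)$.
\end{proof}

\begin{corollary}\label{cor:closed}
If $\bbA$ is an $L$-algebra, so is $\bbA^a$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:rep} we may take $\bbA$ to be a subalgebra of some $\f^+$. By \eqref{eq:table}, $\bbA^a$ is then a subalgebra of $(\f^+)^a\cong(\f^a)^+$, which is an $L$-algebra.
\end{proof}

\section{Intuitionistic EAK}

\subsection{Axiomatization}

The axioms of IEAK are all $\Fm$-instances of the axioms of $L$, together with the following \emph{dynamic axioms} from \cite[Section 4.1]{KP}. In them, $P$ stands for $\Pre(\alpha)$ and $p$ is a letter.
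\[
\begin{array}{r@{\;\leftrightarrow\;}l@{\qquad}r@{\;\leftrightarrow\;}l}
\dyn{\alpha}p & P\wedge p & [\alpha]p & (P\to p)\\[2pt]
\dyn{\alpha}\bot & \bot & [\alpha]\bot & \neg P\\[2pt]
\dyn{\alpha}\top & P & [\alpha]\top & \top\\[2pt]
\dyn{\alpha}(\phi\wedge\psi) & \dyn{\alpha}\phi\wedge\dyn{\alpha}\psi &
[\alpha](\phi\wedge\psi) & [\alpha]\phi\wedge[\alpha]\psi\\[2pt]
\dyn{\alpha}(\phi\vee\psi) & \dyn{\alpha}\phi\vee\dyn{\alpha}\psi &
[\alpha](\phi\vee\psi) & (P\to\dyn{\alpha}\phi\vee\dyn{\alpha}\psi)\\[2pt]
\dyn{\alpha}(\phi\to\psi) & P\wedge(\dyn{\alpha}\phi\to\dyn{\alpha}\psi) &
[\alpha](\phi\to\psi) & (\dyn{\alpha}\phi\to\dyn{\alpha}\psi)\\[2pt]
\dyn{\alpha}\Diamond\phi & P\wedge\bigvee_{k\alpha i}\Diamond\dyn{\alpha_i}\phi &
[\alpha]\Diamond\phi & (P\to\bigvee_{k\alpha i}\Diamond\dyn{\alpha_i}\phi)\\[2pt]
\dyn{\alpha}\Box\phi & P\wedge\bigwedge_{k\alpha i}\Box[\alpha_i]\phi &
[\alpha]\Box\phi & (P\to\bigwedge_{k\alpha i}\Box[\alpha_i]\phi)
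\end{array}
\]
The rules are modus ponens, necessitation for $\Box$, and \emph{replacement}: from $\phi\leftrightarrow\psi$ infer $\dyn{\alpha}\phi\leftrightarrow\dyn{\alpha}\psi$ and $[\alpha]\phi\leftrightarrow[\alpha]\psi$. We write $\vdash$ for provability. Replacing $\phi$ by $\phi\wedge\top$ under $\dyn{\alpha}$, and by $\phi\vee\phi$ under $[\alpha]$, we obtain from the axioms
\begin{equation}\label{eq:derived}
\vdash\dyn{\alpha}\phi\to\Pre(\alpha),\qquad\qquad
\vdash[\alpha]\phi\leftrightarrow(\Pre(\alpha)\to\dyn{\alpha}\phi).
\end{equation}

\subsection{Models}\label{ssec:models}

An \emph{algebraic model} $M=(\bbA,V)$ consists of an $L$-algebra and a map $V:\At\to\bbA$. Its \emph{extension map} $\val{\cdot}_M:\Fm\to\bbA$ extends $V$, commutes with the static connectives, and satisfies
\begin{equation}\label{eq:sem}
\val{\dyn{\alpha}\phi}_M=\bigl(\val{\phi}_{M^\alpha}\bigr)_k,\qquad
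\val{[\alpha]\phi}_M=e_k\to\bigl(\val{\phi}_{M^\alpha}\bigr)_k .
\end{equation}
Here $e_j=\val{\Pre_\alpha(j)}_M$, $a=(K,k,\alpha,e)$, and $M^\alpha=(\bbA^a,V^\alpha)$ with $V^\alpha(p)_j=e_j\wedge V(p)$. By Corollary~\ref{cor:closed}, $M^\alpha$ is again an algebraic model, and it does not depend on $k$. Under the isomorphism $i'$ of Remark~\ref{rem:same}, these are the clauses of \cite[Section 4.2]{KP}. A formula is \emph{valid} in $M$ if its extension is $\top$.

A \emph{relational model} $M=(\f,V)$ consists of an $L$-frame and a map $V:\At\to\f^+$. The static connectives are evaluated in $\f^+$. The update $M^\alpha$ is based on $\f^a$, with $p$ true at $(w,j)$ iff $w\in V(p)$. The formula $\dyn{\alpha}\phi$ holds at $w$ iff $w\in e_k$ and $\phi$ holds at $(w,k)$ in $M^\alpha$. The formula $[\alpha]\phi$ holds at $w$ iff $\phi$ holds in $M^\alpha$ at $(v,k)$ for every $v\le w$ in $e_k$.

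The isomorphism of Lemma~\ref{lem:frames} matches the two updated valuations, and it turns these two clauses into \eqref{eq:sem}. So, by induction on formulas, $(\f,V)$ and $(\f^+,V)$ have the same extension map. We may therefore regard relational models as special algebraic models.

\subsection{Soundness and completeness for IEAK}

An \emph{interpretation} in an $L$-algebra $\bbA$ is any map $h:\Fm\to\bbA$ that commutes with the static connectives. Nothing is required of its values on $\dyn{\alpha}\phi$ and $[\alpha]\phi$. It \emph{validates} $\phi$ if $h(\phi)=\top$. Given $h$ and $\alpha$, put
\[
e_j=h(\Pre_\alpha(j)),\qquad a=(K,k,\alpha,e),\qquad
h^\alpha(\phi)=\bigl(h(\dyn{\alpha_j}\phi)\bigr)_{j\in K}.
\]

\begin{lemma}\label{lem:key}
Let $h$ be an interpretation such that, for all $j\in K$ and $\phi\in\Fm$,
\begin{equation}\tag{$\dagger$}
h(\dyn{\alpha_j}\phi)\le e_j\qquad\text{and}\qquad h([\alpha_j]\phi)=e_j\to h(\dyn{\alpha_j}\phi).
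\end{equation}
Then $h$ validates the dynamic axioms for all the $\alpha_j$ if and only if $h^\alpha$ is an interpretation in $\bbA^a$ with $h^\alpha(p)_j=e_j\wedge h(p)$ for all letters $p$.
\end{lemma}

\begin{proof}
By $(\dagger)$, $h^\alpha$ takes values in $\bbA^a$. Put $x=h^\alpha(\phi)$ and $y=h^\alpha(\psi)$. Then $h$ sends
\[
\Pre(\alpha_j),\quad\dyn{\alpha_i}\phi,\quad\dyn{\alpha_i}\psi,\quad[\alpha_i]\phi
\qquad\text{to}\qquad e_j,\quad x_i,\quad y_i,\quad e_i\to x_i .
\]
Apply $h$ to both sides of the axioms for $\alpha_j$ in the left column. The first becomes $h^\alpha(p)_j=e_j\wedge h(p)$. In the other seven, the right-hand sides become the seven entries of \eqref{eq:table}. For instance, the last becomes $h^\alpha(\Box\phi)_j=e_j\wedge\bigwedge_{j\alpha i}\Box(e_i\to x_i)=(\Box x)_j$. So the left column is equivalent to the stated condition on $h^\alpha$.

The right column follows from the left one. Apply $e_j\to(-)$ to both sides of each equation and use $(\dagger)$, together with these Heyting laws: $e_j\to(-)$ preserves meets, $e_j\to e_j=\top$, and $e_j\to(x_j\to y_j)=x_j\to y_j$ because $x_j\le e_j$.
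\end{proof}

\begin{proposition}\label{prop:char}
An interpretation $h$ in $\bbA$ validates every theorem of IEAK if and only if it is the extension map of the model $M=(\bbA,h|_{\At})$.
\end{proposition}

\begin{proof}
\emph{If.} We show that every theorem is valid in every algebraic model. For $h=\val{\cdot}_M$, the clauses \eqref{eq:sem} say that $(\dagger)$ holds and that $h^\alpha=\val{\cdot}_{M^\alpha}$. So $h$ validates the dynamic axioms, by Lemma~\ref{lem:key}. Since $\bbA$ is an $L$-algebra, the static axioms are valid, and modus ponens and necessitation preserve validity. If $\phi\leftrightarrow\psi$ is valid in all algebraic models, then $\val{\phi}_{M^\alpha}=\val{\psi}_{M^\alpha}$, so the conclusions of replacement are valid in $M$ by \eqref{eq:sem}.

\emph{Only if.} We prove $h(\chi)=\val{\chi}_M$ by induction on $\chi$, simultaneously for all interpretations $h$ that validate the theorems. Letters and static connectives are immediate. Let $\chi$ be $\dyn{\alpha}\phi$ or $[\alpha]\phi$. By the induction hypothesis for the preconditions, $e_j=\val{\Pre_\alpha(j)}_M$, so $\bbA^a$ is the algebra of $M^\alpha$. By \eqref{eq:derived}, $(\dagger)$ holds. By Lemma~\ref{lem:key}, $h^\alpha$ is then an interpretation in $\bbA^a$ that extends $V^\alpha$.

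This interpretation also validates the theorems. Indeed, if $\vdash\psi$, then $\vdash\psi\leftrightarrow\top$, so replacement gives $h^\alpha(\psi)=h^\alpha(\top)=\top$. The induction hypothesis for $\phi$ therefore applies to $h^\alpha$, and yields $h^\alpha(\phi)=\val{\phi}_{M^\alpha}$. The $k$-th coordinate of this equation is the claim for $\dyn{\alpha}\phi$, and the claim for $[\alpha]\phi$ follows by $(\dagger)$.
\end{proof}

\begin{theorem}\label{th:main}
Over IK and over MIPC, the following are equivalent for every formula $\phi$:
\begin{enumerate}
\item $\phi$ is a theorem of IEAK;
\item $\phi$ is valid in all algebraic models;
\item $\phi$ is valid in all relational models.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:char} gives $1\Rightarrow2$, and Section~\ref{ssec:models} gives $2\Rightarrow3$. For $3\Rightarrow1$, take the formulas modulo provable equivalence, with the static connectives as operations. This is an $L$-algebra, since IEAK contains the axioms and rules of $L$. Embed it into some $\f^+$ by Proposition~\ref{prop:rep}. The composite $h:\Fm\to\f^+$ is an interpretation that validates exactly the theorems. By Proposition~\ref{prop:char}, $h$ is the extension map of the relational model $(\f,h|_{\At})$. So every formula valid in this one model is a theorem.
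\end{proof}

\section{Conclusion}

The two halves of Theorem~\ref{th:main} have a common source: the dynamic axioms are the operation table of the updated algebra. Beyond this, the proof uses only that the static algebras can be represented on frames, and that these frames are closed under updates. It applies unchanged to several agents. One indexes $\Diamond$, $\Box$, $R$ and the relation $\alpha$ by agents, and every step that mentions them concerns one agent at a time.

\section{Appendix}

\subsection{The representation of static algebras}\label{app:rep}

We recall the standard proof of Proposition~\ref{prop:rep}. It does not involve actions.

\emph{Complex algebras.} In an IK-frame, $\Diamond X$ is a down-set by (F2), and $\Box X$ is one by definition. Clearly $\Diamond$ preserves unions, $\Box$ preserves intersections, and (FS1) holds. For (FS2), let $w\in\Diamond X\to\Box Y$ and $w\,({\ge}\circ{R})\,v\ge u$ with $u\in X$. By (F1), $w\ge w'Ru$ for some $w'$. Then $w'\in\Diamond X$, so $w'\in\Box Y$, so $u\in Y$.

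If $R$ is an equivalence relation, then $\Box X\subseteq X\subseteq\Diamond X$. Moreover $\Diamond X$ and $\Box X$ are unions of $R$-classes, the latter by (F1). Every down-set that is a union of $R$-classes is fixed by $\Diamond$ and $\Box$, which gives the remaining two axioms.

\emph{The embedding.} Let $W$ be the set of prime filters of $\bbA$, with $P\le Q$ iff $P\supseteq Q$. By Stone's theorem, $b\mapsto\hat b=\{P\mid b\in P\}$ is a Heyting embedding into the down-sets of $W$. Put $PRQ$ iff $\Box^{-1}P\subseteq Q\subseteq\Diamond^{-1}P$. Note that $\Box^{-1}P$ is a filter and that the complement of $\Diamond^{-1}P$ is an ideal. For $P,Q\in W$, the prime filter theorem gives two facts.
\begin{enumerate}
\item[(i)] If a filter $G$ lies in $\Diamond^{-1}P$, then $PRQ'$ for some prime $Q'\supseteq G$. Indeed, by (FS1) the filter generated by $G\cup\Box^{-1}P$ still lies in $\Diamond^{-1}P$.
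\item[(ii)] If $\Box^{-1}P\subseteq Q$, then $P'RQ$ for some prime $P'\supseteq P$. It suffices that the filter generated by $P\cup\Diamond[Q]$ misses the ideal generated by $\Box[\bbA\setminus Q]$. Otherwise $b\wedge\Diamond q\le\Box c$ for some $b\in P$, $q\in Q$ and $c\notin Q$. Then $b\le\Box(q\to c)$ by (FS2), so $q\to c\in Q$ and $c\in Q$, a contradiction.
\end{enumerate}
Hence $P\,({R}\circ{\le})\,Q$ iff $Q\subseteq\Diamond^{-1}P$, and $P\,({\ge}\circ{R})\,Q$ iff $\Box^{-1}P\subseteq Q$. Conditions (F1)--(F3) follow at once. Fact (i), applied to the principal filter of $b$, gives $\widehat{\Diamond b}=\Diamond\hat b$. Also $\widehat{\Box b}=\Box\hat b$, since $\Box^{-1}P$ is the intersection of the prime filters containing it.

If $\bbA$ is an MIPC-algebra, then $R$ is reflexive because $\Box b\le b\le\Diamond b$. Suppose $PRQ$ and $PRQ'$. If $\Box b\in Q$, then $\Diamond\Box b\in P$, so $\Box b\in P$ and $b\in Q'$. If $b\in Q'$, then $\Diamond b\in P$, so $\Box\Diamond b\in P$ and $\Diamond b\in Q$. Thus $QRQ'$, and $R$ is an equivalence relation.\qed

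\subsection{The two conventions}\label{app:conv}

Nothing in this subsection is used in the proof of Theorem~\ref{th:main}.

\emph{Replacement is needed.} Wang and Cao \cite{WC} found this phenomenon in classical public announcement logic. Define an interpretation $h$ in the two-element algebra, with $\Diamond$ and $\Box$ the identity, and put $h(p)=\top$. Give $\dyn{\alpha}\phi$ and $[\alpha]\phi$ the value $\bot$ if $\phi$ begins with a dynamic modality. Otherwise give them the value of the right-hand side of their axiom, reading $\top$ as $\bot\to\bot$. This is a recursion on length, with preconditions counted, because those right-hand sides are static combinations of shorter formulas. Then $h$ validates all the axioms, and the formulas it validates are closed under modus ponens and necessitation. But if $\tau$ is the public announcement of $\top$, then $\dyn{\tau}\dyn{\tau}\top$ is valid in all models and has value $\bot$ under $h$.

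\emph{Actions over MIPC.} Suppose that an action $\alpha$ with precondition $\top$ and empty relation were allowed. Replacement applied to the MIPC-theorem $\Box\bot\leftrightarrow\bot$ would then prove $\top\leftrightarrow\bot$. One can still apply arbitrary actions to MIPC-models, by regarding them as IK-models. The resulting logic is obtained by closing the theorems of IEAK over IK, together with the $\Fm$-instances of the MIPC axioms, under modus ponens and necessitation. This calculus is sound by Theorem~\ref{th:main} for IK. Its algebra of formulas modulo provable equivalence is an MIPC-algebra, so it embeds into the complex algebra of an MIPC-frame. Proposition~\ref{prop:char} for IK then gives completeness as before.

\end{document}
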